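\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\Uh}{U_h(\g)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\mathrm{cycl.}}
\newcommand{\sch}[2]{[\![#1,#2]\!]}
\newcommand{\kks}{\{\cdot,\cdot\}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf DOUBLE QUANTIZATION ON ARBITRARY\\ COADJOINT ORBITS OF SIMPLE LIE GROUPS}
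\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a complex simple Lie algebra $\g$ we find all coadjoint orbits, semisimple or not, that have a double quantization, i.e.\ a two parameter $\Uh$-invariant deformation which quantizes the Kirillov-Kostant-Souriau bracket in one of the parameters. For $\g=sl(n)$ every orbit has one, and it is a quotient of Donin's algebra $(S\g)_{t,h}$. For the other types we list the orbits satisfying the necessary Poisson condition and quantize all of them. We also show that every orbit has a one parameter $\Uh$-invariant quantization.
\end{abstract}

\section{Introduction}
Let $G$ be a complex simple Lie group of adjoint type and $\g$ its Lie algebra, identified with $\g^*$ by the Killing form. Let $M\subset\g$ be an orbit and $A=\C[M]$ its algebra of regular functions. The Drinfeld-Jimbo quantum group $\Uh$ can be realized as the algebra $U(\g)[[h]]$ with comultiplication $\Delta_h=F\Delta F^{-1}$, where $F=1+\frac h2r+O(h^2)$ and $r\in\Lambda^2\g$ is the classical $r$-matrix \cite{Dr}. So it acts on $A[[h]]$. A multiplication $m$ is called \emph{invariant} if $u\,m=m\,\Delta_h(u)$ for all $u\in\Uh$.

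Donin \cite{D1} considers two problems. The first asks for an invariant associative multiplication on $A[[h]]$ deforming that of $A$. The second asks for a \emph{double quantization} $A_{t,h}$. This is an invariant associative multiplication on $A\ot_\C\C[[h]][t]$ such that $A_{0,0}=A$ and the commutator in $A_{t,0}$ is $t\kks+O(t^2)$, where $\kks$ is the Kirillov-Kostant-Souriau (KKS) bracket. With $A[[t,h]]$ in place of $A\ot\C[[h]][t]$ we speak of a \emph{formal} double quantization.

The second problem is solved in \cite{DS} for hermitian symmetric spaces. For $sl(n)$, the paper \cite{D1} constructs a double quantization $(S\g)_{t,h}$ of $\g^*$ and restricts it to the maximal semisimple orbits. A necessary condition on the level of Poisson brackets is given in \cite{DGS}, where the orbits satisfying it are called \emph{good} and the good semisimple orbits are listed. All of these are quantized in \cite{DGS,D3}; for $sl(n)$ they are presented as quotient algebras in \cite{DM2}. For non-semisimple orbits, it is known that all orbits of $sl(n)$ are good \cite{D2}, and the orbits on which $r$ itself defines a Poisson bracket are classified in \cite{GP}. Quantizations are known in special cases, such as highest weight orbits \cite{DGM}, certain nilpotent orbits of $sl(n)$ \cite{DM1} and its nilpotent cone \cite{Dom}. Both quantization problems for non-semisimple orbits, and the classification of good orbits for $\g\ne sl(n)$, are stated as open in \cite{D4}.

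In this note we solve both problems for all orbits.

\begin{thm}\label{T1}
Every orbit of $\g=sl(n)$ has a double quantization which is a quotient algebra of $(S\g)_{t,h}$.
\end{thm}

Say that a Levi subalgebra is of the \emph{first} (\emph{second}) \emph{kind} if it is conjugate to one obtained by deleting one (two) simple roots having coefficient $1$ in the highest root. The first kind corresponds to hermitian symmetric spaces. Outside type $A$, the second kind consists of $gl(n-1)\oplus gl(1)\subset so(2n)$ and $so(8)\oplus\C^2\subset E_6$.

\begin{thm}\label{T2}
Let $\g$ be not of type $A$, and let $x=s+e$ be the Jordan decomposition of a point of $M$. The following are equivalent: $M$ has a double quantization; $M$ has a formal double quantization; $M$ is good; one of the conditions below holds.
\begin{itemize}
\item[(a)] $s=0$ and $(\ad e)^3=0$.
\item[(b)] $\g_s$ is of the first kind and $(\ad e)^2$ vanishes on $[s,\g]$.
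\item[(c)] $\g_s$ is of the second kind and $e=0$.
\item[(d)] $s=0$, and $e$ has Jordan type $(3,3,2^{n-3})$ in $so(2n)$ with $n$ odd, or Bala-Carter type $A_2+A_1$ or $2A_2$ in $E_6$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
The first problem has a solution for every orbit of every simple $\g$.
\end{thm}

We use the universal Poisson deformations of Namikawa \cite{Na} and their filtered quantizations constructed by Losev \cite{Lo}. The group $\Uh$ acts on such a quantization by the adjoint action, which gives a solution at $t=1$. The difficulty is to reach $t=0$, that is, to find a filtration compatible with this action. We construct it order by order in $h$. The argument does not give explicit relations. Standard data on nilpotent orbits (dimensions, weighted diagrams, induction, component groups) are taken from \cite{CM}.

\section{Good orbits}\label{S2}
For $a\in\g$ put $x_a=(x,a)$, and similarly $\psi_a=(\psi,a)$ for any map $\psi$ to $\g$. Then $\{x_a,x_b\}=x_{[a,b]}$, and $a$ acts on functions as $\{x_a,\cdot\}$. A \emph{bracket} is a skew biderivation. The Schouten bracket is
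$$\sch fg(p,q,u)=f(g(p,q),u)+g(f(p,q),u)+\cyc$$
Let $f_r$ be the bracket defined by $r$. We have $\sch{f_r}f=0$ for every invariant bracket $f$. On $x_a,x_b,x_c$ the value of $\sch{f_r}{f_r}$ is a fixed nonzero multiple of
$$\Phi_x(a,b,c)=([[x,a],[x,b]],[x,c]).$$
By \cite[Section 2]{DGS}, a formal double quantization yields an invariant bracket $f$ with
\begin{equation}\label{good}
\sch f\kks=0,\qquad \sch ff=-\sch{f_r}{f_r}.
\end{equation}
The orbit is called good if such an $f$ exists. In this section we show that, outside type $A$, a good orbit satisfies one of (a)--(d).

We first rewrite (\ref{good}). For a skew form $B$ on $\g$ put $\partial B(a,b,c)=B([a,b],c)+\cyc$ Identify a skew operator $T$ with the form $(Ta,b)$. By Whitehead's lemma, $\partial B=0$ if and only if $B=\ad\psi$ for some $\psi\in\g$. Since $\ad x$ is a derivation, $\partial(\ad x)^3=-3\Phi_x$.

An invariant bracket $f$ is the same as a $G_x$-invariant skew form $B(a,b)=f(x_a,x_b)$ whose kernel contains $\g_x$. Invariance gives $\{B(a,b),x_c\}=-B([c,a],b)-B([b,c],a)$, whence
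\begin{equation}\label{comp}
\sch f\kks(x_a,x_b,x_c)=-\partial B(a,b,c).
\end{equation}
So the first equation in (\ref{good}) says that $f(x_a,x_b)=\psi_{[a,b]}$ for an equivariant map $\psi:M\to\g$, or equivalently an element $\psi\in\g^{G_x}$. We then write $f=f_\psi$.

As $\g_x\subset\g_\psi$, the skew operator $T_\psi=\ad\psi\,(\ad x)^{-1}\ad\psi$ is well defined. The vector field $f_\psi(\cdot,x_c)$ equals $[c,\psi]$ at $x$. Write this vector as $[\xi,x]$. The derivative of $\psi$ along it is $[\xi,\psi]=-T_\psi c$. Hence
\begin{equation}\label{jac}
\sch{f_\psi}{f_\psi}(x_a,x_b,x_c)=2\,\partial T_\psi(a,b,c).
\end{equation}
Rescaling $\psi$, we find that $M$ is good if and only if $\partial T_\psi=\Phi_x$ is solvable, that is, if and only if there are $\psi,\chi\in\g^{G_x}$ with
\begin{equation}\label{Y}
\ad\psi\,(\ad x)^{-1}\ad\psi+\tfrac13(\ad x)^3=\ad\chi .
\end{equation}
Adding a multiple of $x$ to $\psi$ only changes $\chi$.

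\medskip
\noindent{\bf Nilpotent orbits.}
Include $e\neq0$ in an $sl(2)$-triple $(e,\eta,e^-)$. By \emph{weights} we mean eigenvalues of $\eta$. The \emph{height} of $e$ is the largest weight in $\g$. If $\Phi_e=0$, then $(\ad e)^3=\ad\chi$ with $\chi$ of weight $6$. Applying this to $e^-$ gives $[\chi,e^-]=0$, so $\chi=0$. Thus $\Phi_e=0$ exactly when the height is $2$.

Let $\kf$ be the centralizer of a maximal torus of the centralizer of the triple. Take it to be a standard Levi subalgebra, with set of simple roots $J$ and simple factors $\kf_i$. Then $e=\sum e_i$ with $e_i$ distinguished in $\kf_i$. Every $\psi\in\g^{G_e}$ lies in $\kf$, and its component $\psi_i\in\kf_i$ is fixed by the stabilizer of $e_i$.

We use the following consequence of \cite[Theorem 1]{LT}. For a distinguished nilpotent element of a simple Lie algebra, the weights on the subspace fixed by its stabilizer form a sub-multiset of $\{2d-2\}$, where $d$ runs over the degrees of the basic invariants. In particular, the weight $2$ occurs once, and the weight $4$ occurs only in type $A$.

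\begin{lem}\label{L21}
For any simple $\g$, the weights on $\g^{G_e}$ are even and positive, and the subspace of weight $2$ is $\C e$.
\end{lem}
\begin{proof}
Let $\psi\in\g^{G_e}$ be central in $\kf$. On $[\psi,\g]$ the operator $\ad e$ is nilpotent, and it is injective because $\g_e\subset\g_\psi$. So $\psi=0$, and the first assertion follows.

An element of weight $2$ has the form $\psi=\sum c_ie_i$. Let $i\ne j$. The sum of the simple roots lying strictly between the diagrams of $\kf_i$ and $\kf_j$ is a root. Its root vector generates an irreducible $\kf$-module on which both factors act nontrivially. This module contains a highest vector $v\ot w\ot u$ with $v,w$ of weights $p,q\ge1$ for the triples of $e_i,e_j$. The vector $(q\,e_i^-v\ot w-p\,v\ot e_j^-w)\ot u$ lies in $\g_e$, and $\psi$ sends it to $pq(c_i-c_j)\,v\ot w\ot u$. Hence $c_i=c_j$.
\end{proof}

\begin{lem}\label{L22}
If $\g$ is not of type $A$, a good nilpotent orbit of height $>2$ is as in {\rm(d)}.
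\end{lem}
\begin{proof}
Subtract a multiple of $e$ from $\psi$ and take the weight $6$ part of (\ref{Y}). We may then assume that $\psi$ has weight $4$, and $\psi\ne0$ since $\Phi_e\neq0$.

Equation (\ref{Y}) restricts to each $\kf_i$. If $e_i$ has height $2$, then $\kf_i$ is a sum of three-dimensional $sl(2)$-modules. The Weyl element of the triple acts by $-1$ on the zero weight space, so this space is abelian, $e_i$ is regular, and $\kf_i=sl(2)$. For all other factors $\psi_i\neq0$. Therefore $\kf_i=sl(n_i)$, $e_i$ is regular, and $\psi_i=c_ie_i^2$ (matrix square), with $c_i\ne0$ when $n_i\ge3$. At least one $n_i$ is $\geq3$. We make two observations.

(1) No element of the Weyl group $W$ preserves $J$ and reverses the diagram of a factor with $n_i\ge3$. Indeed, such an element has a representative in $G_e$, and this representative sends $e_i^2$ to $-e_i^2$.

(2) The $\kf_i$-module $\g$ does not contain $\Lambda^p\C^{n_i}$ for $2\le p\le n_i-2$. Indeed, let $v_0,v_1,\dots$ be a basis of $\C^{n_i}$ with $e_iv_j=v_{j-1}$. The vector
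$$v_0\wedge\dots\wedge v_{p-3}\wedge(v_{p-2}\wedge v_{p+1}-v_{p-1}\wedge v_p)$$
is killed by $e_i$, and the element $e_i^2\in\kf_i$ sends it to $2v_0\wedge\dots\wedge v_{p-1}$. Tensoring it with highest vectors for the other factors gives an element of $\g_e$ not killed by $\psi$.

If $-1\in W$, then $-w_J$, with $w_J$ the longest element for $J$, contradicts (1). So $\g$ is $so(2n)$ with $n$ odd, or $E_6$. By (2), all $n_i\le3$. In $so(2n)$ a factor $sl(k)$, $k\geq4$, acts on a copy of $\Lambda^2\C^k$. In $E_6$ such a factor is conjugate to one having the branch node in the interior of its diagram, and the third neighbour of this node gives a forbidden module.

For $so(2n)$, the algebra $\kf$ is now a sum of blocks $gl(1)$, $gl(2)$, $gl(3)$ and possibly one block $so(4)$. Reversing a block $gl(3)$ changes three signs of coordinates. The parity can be corrected by reversing another block of odd size, or by one sign change in $so(4)$. So by (1) all other blocks are $gl(2)$, and $e$ has type $(3,3,2^{n-3})$.

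For $E_6$ the remaining types are $A_2$, $A_2+A_1$, $A_2+2A_1$, $2A_2$ and $2A_2+A_1$. The first and third are excluded by the same reversal inside $so(10)$. In the last case $\g$ contains the $\kf$-module $\C^3\ot\C^3\ot\C^2$. Identify it with $\Lambda=\C[y_1,y_2,y_3]/(y_1^3,y_2^3,y_3^2)$, so that $e$ acts as $y_1+y_2+y_3$ and $\psi$ as $c_1'y_1^2+c_2'y_2^2\ne0$. Since $\Lambda$ is a Frobenius algebra, $\psi$ kills the kernel of $e$ only if $\psi\in e\Lambda$. This is false, because the only quadratic relation in $\Lambda/e\Lambda$ is $(y_1+y_2)^2=0$.
\end{proof}

\noindent{\bf Non-nilpotent orbits.}
Let $x=s+e$ with $s\neq0$. Put $\lf=\g_s=\zf\oplus\lf'$, where $\zf$ is the centre, and let $\g_\alpha$ be the nonzero $\zf$-weight spaces of $\g$. They are irreducible $\lf$-modules. Suppose that (\ref{Y}) holds. Then $\psi,\chi\in\lf$; let $\psi_0,\chi_0$ be their components in $\zf$. Put $p_\alpha=\alpha(s)\neq0$ and $N_\alpha=\alpha(\psi_0)/p_\alpha$.

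The weight zero part of (\ref{Y}) on $\g_\alpha$ is $\alpha(\chi_0)=p_\alpha N_\alpha^2+p_\alpha^3/3$. This is equation (\ref{Y}) for $s$, so the orbit of $s$ is good. Assume that $\g$ is not of type $A$. By \cite{DGS} (see also \cite[Section 3]{D3}), $\lf$ is then of the first or second kind. In particular $\lf'$ is simple.

For the second kind the weights are $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$. Both $\alpha(\psi_0)$ and $\alpha(\chi_0)$ are additive in $\alpha$, and the weight zero equations reduce to
\begin{equation}\label{A2}
(N_\alpha-N_\beta)^2=(p_\alpha+p_\beta)^2 .
\end{equation}

Now let $e\ne0$. By Lemma \ref{L21}, $\psi=\psi_0+ce$ modulo weights $\geq4$. The restriction of (\ref{Y}) to $\lf'$ shows that the weight $2$ part of $\chi$ is $c^2e$. The algebra $\lf'$ acts nontrivially on every $\g_\alpha$. So the weight $2$ part of (\ref{Y}) on $\g_\alpha$ gives $2cN_\alpha-N_\alpha^2+p_\alpha^2=c^2$, that is,
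\begin{equation}\label{w2}
N_\alpha=c+\epsilon_\alpha p_\alpha,\qquad\epsilon_\alpha=\pm1 .
\end{equation}
For the second kind, (\ref{A2}) forces $\epsilon_\beta=-\epsilon_\alpha$. Additivity of $p_\alpha N_\alpha$ then gives $(p_\alpha+p_\beta)^2=\pm(p_\alpha^2-p_\beta^2)$, which is impossible. So the second kind leads only to (c).

For the first kind, $\g=\g_{-1}\oplus\lf\oplus\g_1$. Rescale $x$ so that $s$ acts on $\g_1$ as $1$, and arrange $\psi_0=0$. Then $c^2=1$ by (\ref{w2}). Let $\rho$ be the representation of $\lf'$ on $\g_1$. The weight $4$ part of (\ref{Y}) says that $\rho(e)^2=\rho(y)$ for some $y\in\lf'$. We claim that $\rho(e)^2=0$, which is (b).

Suppose $(\lf',\g_1)$ is $(so(m),\C^m)$, $(so(10),\C^{16})$ or $(E_6,\C^{27})$. The symmetrized cubic trace form of $\rho$ vanishes, so $\tr\rho(y)\rho(w)=\tr\rho(e)^2\rho(w)=0$ for all $w\in\lf'$. Hence $y=0$.

Otherwise $\lf'=sl(V)$, and $\g_1$ is $S^2V$, or $\Lambda^2V$ with $\dim V\geq4$. Then $e\ot e$ acts on $\g_1$ as some $y'\in gl(V)$. For $S^2V$ this means $(ev)^2=2v\cdot y'v$ for all $v$. So $ev\in\C v$ and $e=0$, a contradiction. For $\Lambda^2V$ it gives $v\wedge w\wedge ev\wedge ew=0$ for all $v,w$. By the Jordan form, $e$ has rank one, and so $\rho(e)^2=0$.

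Together with Lemma \ref{L22}, this proves that a good orbit satisfies one of (a)--(d). The condition $\rho(e)^2=0$ means that all weights on $\g_1$ are $\le1$. So the nonzero $e$ in (b) are the following:
\begin{equation}\label{listb}
\begin{array}{lll}
\g=so(m+2),&\lf'=so(m):&(2^{2k},1^b),\ k\geq1;\\
\g=so(2n),&\lf'=sl(n):&(2,1^{n-2});\\
\g=E_6,&\lf'=so(10):&(2^2,1^6)\ \text{and}\ (3,1^7);\\
\g=E_7,&\lf'=E_6:&\text{the minimal orbit}.
\end{array}
\end{equation}

\begin{rem}
Equation (\ref{Y}) has the form of the classical limit of the cubic relation in Drinfeld's Yangian. One may also compare (a) and (d) with the orbits attached to small coweights in \cite{AH}. Neither observation is used below.
\end{rem}

\section{Families of orbits and their rigidity}\label{S3}
We recall the results of \cite{Na} and \cite[Sections 2--4]{Lo} that we need; see also \cite{ACET} and \cite[Section 7]{LMM}. Gradings are normalized so that $x_a$ has degree $1$ and $\kks$ has degree $-1$.

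Let $Q=LU$ be a parabolic subgroup, $\zf$ the centre of $\lf$, and $M_L=Le_L$ a rigid nilpotent orbit in $\lf$, possibly zero. For $\zeta\in\zf$ the variety $G\times_Q(\zeta+\overline{M}_L+\mathfrak u)$ has an open orbit $\widetilde M_\zeta$. It is a finite cover of the induced orbit $M_\zeta\subset\g$. Put $X=\Spec\C[\widetilde M_0]$.
\begin{itemize}
\item There is a graded Poisson deformation $\pi:Y\to S$ of $X$ from which every other one is obtained by a unique base change. Here $S$ is the quotient of $\zf$ by a finite reflection group, and $P=\C[Y]$ is free over the polynomial ring $Z=\C[S]$. The fibre over the class of $\zeta$ is $\Spec\C[\widetilde M_\zeta]$.
\item There is a filtered $Z$-algebra $\A=\bigcup\A_{\le n}$ with $\operatorname{gr}\A=P$ as a graded Poisson $Z$-algebra.
\item For every nilpotent orbit $M$ there is a filtered algebra $\A$ with $\operatorname{gr}\A=\C[M]$ as a graded Poisson algebra.
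\end{itemize}

By a \emph{family} we mean one of the following.
\begin{itemize}
\item[($\alpha$)] $Y=X=\Spec\C[M]$ for a nilpotent orbit $M$, with $S$ a point.
\item[($\beta$)] The universal deformation above, where the centralizer of $e_L$ in $\lf'=[\lf,\lf]$ is a perfect Lie algebra.
\end{itemize}
Since $\g$ is semisimple, the functions $x_a$ lift uniquely to $P_1$ and to $\A_{\le1}$ with the same commutation relations. So $G$ acts on $P$ and $\A$, we have $P^G=\A^G=Z$, and there is an equivariant map $x:Y\to\g$. We fix an equivariant splitting $\A\cong P$ of the filtration that respects the $x_a$.

Let $Y^\circ$ be the union of the open orbits of the fibres. It is open in $Y$ and smooth over $S$. Its complement has codimension $\ge2$ and $Y$ is normal, so $P=\mathcal O(Y^\circ)$. An open $G\times\C^*$-stable subset of $Y^\circ$ containing the central orbit is all of $Y^\circ$, because its image in $S$ is an open cone containing $0$. An equivariant map of degree $n$ from $Y^\circ$ to a $G$-module takes, at a point over the nilpotent element $e$ of the central orbit, a value of weight $2n$.

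Let $N$ be the vector bundle on $Y^\circ$ with fibres $\g/[\g,x(y)]$. The differential $dx$ identifies the vertical tangent space with $[\g,x(y)]$. So it induces a map $\kappa:\pi^*TS\to N$.

\begin{lem}\label{L31}
The map $\kappa$ is injective at every point. Every invariant section of $N$, homogeneous of positive degree, equals $\kappa(w)$ for a vector field $w$ on $S$.
\end{lem}
\begin{proof}
In case ($\alpha$) such a section is zero, since $\g/[\g,e]$ has no positive weights. Consider case ($\beta$).

It is enough to check injectivity on the central orbit. Let $w\in T_0S$ be homogeneous with $\kappa(w)=0$. Let $X_w$ be the corresponding deformation over $\C[\vep]$, $\vep^2=0$. Then $x$ maps the open part $X^\circ_w$ into $M_0$. The map $X_w^\circ\to M_0\times\Spec\C[\vep]$ is \'etale and Poisson, so $X^\circ_w$ is the trivial Poisson deformation of $\widetilde M_0$. Taking global functions, we see that $X_w$ is trivial. Hence $w=0$ by universality.

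For generic $\zeta$ we have $\widetilde M_\zeta=M_\zeta=Gx$ with $x=\zeta+e_L$, and $\g_x/[\g_x,\g_x]=\zf$. The $G_x$-invariants in $\g/[\g,x]=\g_x^*$ therefore have dimension at most $\dim\zf=\dim S$. So they coincide with the image of $\kappa$. An invariant section thus lies in the subbundle $\kappa(\pi^*TS)$ generically, and hence everywhere. Invariant sections of $\pi^*TS$ are vector fields on $S$, because $P^G=Z$.
\end{proof}

In particular $dx$ is injective on $Y^\circ$. Let $\psi:Y\to\g$ be equivariant of degree $n>0$. By the lemma, $\psi=dx(v_\psi)$ for a unique vector field $v_\psi$ on $Y^\circ$. This is an invariant derivation of $P$ of degree $n-1$ with $v_\psi x_a=\psi_a$. The bracket
\begin{equation}\label{fpsi}
f_\psi(p,q)=\{v_\psi p,q\}+\{p,v_\psi q\}-v_\psi\{p,q\}
\end{equation}
kills $Z$ and satisfies $f_\psi(x_a,x_b)=\psi_{[a,b]}$, in agreement with Section \ref{S2}. Any bracket that kills $Z$ is tangent to the fibres, so it is determined by its values on the $x_a$.

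For a linear map $\tau:P\to P$ put $\delta\tau(p,q)=\tau(p)q+p\tau(q)-\tau(pq)$.

\begin{lem}\label{L32}
Let $\sigma$ be a symmetric $G$-invariant Hochschild $2$-cocycle of $P$ of degree $d>0$. Then $\sigma+\delta\tau=0$ for an equivariant $\tau$ of degree $d$ with $\tau(x_a)=0$ for all $a$.
\end{lem}
\begin{proof}
Let $P'=P\oplus\vep P$ with product $pq+\vep\sigma(p,q)$, and $Y'=\Spec P'$. The $x_a$ and homogeneous generators $z_i$ of $Z$, viewed in $P'$, define an equivariant map $(x',\pi'):Y'\to\g\times S$.

Over $Y^\circ$ the deformation $Y'$ is locally trivial. In a local trivialization $(x',\pi')=(x,\pi)+\vep(\xi,\omega)$, where $(\xi,\omega)$ is a section of $\g\oplus\pi^*TS$. A change of trivialization adds to it the image of a vector field under $(dx,d\pi)$. The cokernel of $(dx,d\pi)$ is identified with $N$ by $(\xi,\omega)\mapsto\xi-\kappa(\omega)$. We obtain an invariant section of $N$ of degree $d+1$, which equals $\kappa(w)$ by Lemma \ref{L31}. After replacing $z_i$ by $z_i+\vep w(z_i)$, this section vanishes.

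Now there are local trivializations in which $(x',\pi')=(x,\pi)$. They are unique, since $dx$ is injective, so they glue to an equivariant trivialization over $Y^\circ$. On global functions this gives an equivariant algebra section $p\mapsto p+\vep\tau(p)$ of $P'\to P$ with $\tau(x_a)=0$. The degree $d$ component of $\tau$ is the required map.
\end{proof}

\section{Invariant multiplications on a quantized family}\label{S4}
Fix a family. Let $\iota:U(\g)\to\A$ be the homomorphism $a\mapsto x_a$, and let $\gamma$ be the antipode of $\Uh$. The formula $u\cdot p=\iota(u_{(1)})\,p\,\iota(\gamma(u_{(2)}))$ makes $\A[[h]]$ a $\Uh$-module algebra.

This action and the classical one come from two homomorphisms $U(\g)\to(U(\g)\ot U(\g)^{op})[[h]]$ that agree modulo $h$. By Whitehead's lemma they are conjugate by an element equal to $1$ modulo $h$. This element gives an operator $\theta$ on $\A[[h]]$ carrying the classical action to the new one. Put
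$$m(p,q)=\theta^{-1}(\theta p\cdot\theta q)=\sum_{k\ge0}h^km_k(p,q).$$
Then $m$ is associative and invariant for the classical action, and $m_0$ is the product of $\A$. Invariants of the new action commute with the $x_a$, so they lie in $Z[[h]]$. Hence $Z[[h]]$ is central for $m$.

A multilinear map on $\A$ has \emph{degree} $\le d$ if it raises the filtration by at most $d$. Its \emph{symbol} of degree $d$ is the induced map on $P$. Each coefficient of $\theta$ is a finite sum of left and right multiplications, so each $m_k$ has finite degree.

A \emph{gauge transformation} replaces $m$ by $\Theta^{-1}m(\Theta\ot\Theta)$, where $\Theta=1+\sum_{k\ge1}h^k\Theta_k$ and the $\Theta_k$ are equivariant of finite degree. It preserves all the properties just listed. Maps on $P$ are regarded as maps on $\A$ through the splitting. Put $c_k(p,q)=m_k(p,q)-m_k(q,p)$. Then $c_0$ has degree $\le-1$ and symbol $\kks$.

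\begin{lem}\label{L41}
Let $k,d\ge1$. Suppose that $\deg m_k\le d$, and that for $0<i<k$ we have $\deg m_i\le d_i$, where $d_i<d$ and $d_i+d_{k-i}<d$. Let $B(a,b)$ be the value on $x_a,x_b$ of the degree $d$ symbol of $c_k$.
\begin{itemize}
\item[(1)] $B$ is an equivariant skew form of degree $d+2$ whose kernel contains $\g_x$. Moreover, $\partial B$ is the value on linear functions of the degree $d-1$ symbol of
\begin{equation}\label{Jk}
\sum_{0<i<k}c_i(c_{k-i}(p,q),u)+\cyc
\end{equation}
\item[(2)] If $\partial B=0$, a gauge transformation equal to $1$ modulo $h^k$ makes $\deg m_k\le d-1$. If $B=0$, it can be chosen to fix all $x_a$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\sigma$ be the degree $d$ symbol of $m_k$. Consider the coefficient of $h^k$ in the associativity condition. All terms not involving $m_k$ have degree $<d$, so $\sigma$ is a Hochschild cocycle of $P$. The same holds for the invariance condition, because $U(\g)$ preserves the filtration. So $\sigma$ is $G$-invariant.

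The skew part $\sigma(p,q)-\sigma(q,p)$ of a cocycle is a bracket. It kills $Z$, since $Z[[h]]$ is central. This gives the stated properties of $B$. Now take the coefficient of $h^k$ in the Jacobi identity for the commutator of $m$, and pass to symbols of degree $d-1$. By (\ref{comp}), the terms containing $c_0$ and $c_k$ contribute $-\partial B$. This proves (1).

If $\partial B=0$, then $B=\ad\psi$ with $\psi$ equivariant of degree $d+2$. The transformation $1-h^kv_\psi$ subtracts $m_0(v_\psi p,q)+m_0(p,v_\psi q)-v_\psi m_0(p,q)$ from $m_k$. This map has degree $\le d$, because $v_\psi$ is a derivation of $P$. By (\ref{fpsi}), the symbol of its skew part is $f_\psi$. So we may assume that $B=0$. Then $\sigma$ is symmetric, and the transformation $1+h^k\tau$, with $\tau$ from Lemma \ref{L32}, removes it.
\end{proof}

Call $m$ \emph{filtered} if all $m_k$ have degree $\le0$. A filtered $m$ gives a double quantization of every fibre of $\pi$, as follows. Form the Rees algebra
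$$R=\bigoplus_{n\geq0}t^n\A_{\le n}[[h]]$$
with the multiplication $m$. Its graded components are free $\C[[h]]$-modules of finite rank, and $R/(t,h)=P$. Write $P=Z\ot E$ with $E$ a graded $G$-submodule. The elements $\hat z_i=t^{\deg z_i}z_i\in R$ are central and invariant. By Nakayama's lemma, multiplication gives an isomorphism of $\Uh$-modules
$$\C[[h]][t][\hat z_1,\hat z_2,\dots]\ot E\to R.$$
So for $b\in S$ the algebra
\begin{equation}\label{Ath}
A_{t,h}=R/(\hat z_i-z_i(b))
\end{equation}
is isomorphic to $E\ot\C[[h]][t]$ as a module. We have $A_{0,0}=\C[\pi^{-1}(b)]\cong E$. At $h=0$, $R$ is the Rees algebra of $\A$, so the commutator is $t\kks+O(t^2)$. Thus (\ref{Ath}) is a double quantization of $\pi^{-1}(b)$.

\section{Double quantization on orbits in $sl(n)^*$}\label{S5}
In this section $\g=sl(n)$, and we prove Theorem \ref{T1}.

Recall from \cite{D1} that the standard copy of $\g$ in $U(\g)$ deforms to a submodule $\g_h\cong\g[[h]]$ of $\Uh$ for the adjoint action. There are maps $\sigma_h:\g_h\ot\g_h\to\g_h\ot\g_h$ and $[\cdot,\cdot]_h:\g_h\ot\g_h\to\g_h$ deforming the permutation and the Lie bracket. The multiplication of $\Uh$ sends $a\ot b-\sigma_h(a\ot b)$ to $[a,b]_h$. By definition,
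$$(S\g)_{t,h}=T(\g_h)[t]/\bigl(a\ot b-\sigma_h(a\ot b)-t[a,b]_h\bigr).$$

Let $x=s+e\in M$. The element $e$ is a Richardson element of $\g_s$, so $M=M_s$ for a family ($\beta$) with $M_L=0$. All stabilizers in $G=PGL(n)$ are connected, so $\widetilde M_\zeta=M_\zeta$ for all $\zeta$. By \cite{KP}, the closure of $M_0$ is normal. Hence $\C[X]$ is generated by the $x_a$, and $P$ is generated by the $x_a$ and $Z$.

The restriction of $\theta^{-1}\iota$ to $\g_h$ is an equivariant map $a\mapsto x_a+\sum_{k\geq1}h^kj_k(a)$. Let $\operatorname{pr}:P\to\g$ be an equivariant projection with $\operatorname{pr}(x_a)=a$ that kills $P_i$ for $i\ne1$. After the gauge transformation $1+\sum h^kj_k\operatorname{pr}$ we have
\begin{equation}\label{rel}
m\bigl(x_a\ot x_b-\sigma_h(x_a\ot x_b)\bigr)=x_{[a,b]_h}.
\end{equation}

Suppose that $m_0,\dots,m_{k-1}$ have degree $\le0$. The coefficient of $h^k$ in (\ref{rel}) shows that $c_k(x_a,x_b)\in\A_{\le2}$. So in Lemma \ref{L41} we have $B=0$ for every $d\geq1$. We can therefore lower the degree of $m_k$ to $0$ by transformations that fix the $x_a$, and these preserve (\ref{rel}). The product of the transformations over all $k$ converges $h$-adically. It gives a filtered $m$ satisfying (\ref{rel}).

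By (\ref{rel}), the map $a\mapsto tx_a$ extends to an equivariant homomorphism $(S\g)_{t,h}\to R$. By Nakayama's lemma, $R$ is generated over $\C[[h]][t]$ by the $tx_a$ and the $\hat z_i$. The $\hat z_i$ become scalars in (\ref{Ath}). So $(S\g)_{t,h}$ maps onto the double quantization $A_{t,h}$ of $M$, and Theorem \ref{T1} is proved.

\section{Double quantization on orbits in the other types}\label{S6}
In this section $\g$ is not of type $A$. In view of Section \ref{S2}, Theorem \ref{T2} will follow once we quantize the orbits (a)--(d). By a \emph{cubic form} on a family we mean an equivariant skew form $B$ of degree $3$ whose kernel contains $\g_x$.

\begin{lem}\label{L61}
Suppose that a family has one of the following properties.
\begin{itemize}
\item[(A)] $\partial B=0$ for every cubic form $B$.
\item[(B)] $\partial B\in\C\Phi$ for every cubic form $B$, $\Phi\ne0$, and $\partial T_\psi=\Phi$ for some equivariant $\psi:Y\to\g$ of degree $2$.
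\end{itemize}
Then $m$ is gauge equivalent to a filtered multiplication.
\end{lem}
\begin{proof}
Suppose that $m_0,\dots,m_{k-1}$ have degree $\le0$. Let $\beta_i$ be the degree $0$ symbol of $c_i$. Let $J_k$ be the value on linear functions of the degree $0$ symbol of (\ref{Jk}); it depends only on $\beta_1,\dots,\beta_{k-1}$.

Since (\ref{Jk}) has degree $\le0$, Lemma \ref{L41} allows us to lower the degree of $m_k$ to $1$. It then shows that $J_k=\partial B$ for a cubic form $B$, and that we can reach degree $0$ if $J_k=0$. This settles case (A). In case (B) we have $J_k\in\C\Phi$, and we must arrange $J_k=0$.

For $k=1$ the sum (\ref{Jk}) is empty, so we may assume $\deg m_1\le0$. The map $mF$ is $G$-invariant, so the bracket $f=\beta_1+f_r$ is invariant. The Jacobi identity in order $h$ gives $\sch f\kks=0$. Hence $f=f_{\psi'}$ for some $\psi'$ of degree $2$. By (\ref{jac}) we can rescale $\psi$ so that $\sch{f_\psi}{f_\psi}=-\sch{f_r}{f_r}$. The transformation $1+hv_{\psi-\psi'}$ keeps $\deg m_1\le0$ and makes $\beta_1=f_\psi-f_r$. Now $\beta_1$ is a Poisson bracket, so $J_2=0$.

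Let $k\ge3$ and $\lambda\in\C$. The transformation $1+\lambda h^{k-1}v_\psi$ does not change $m_i$ for $i<k-1$. It keeps $\deg m_{k-1}\le0$ and adds $\lambda f_\psi$ to $\beta_{k-1}$. So it adds to $J_k$ the term
$$\lambda\sch{\beta_1}{f_\psi}=\lambda\sch{f_\psi}{f_\psi},$$
which is $\lambda$ times a fixed nonzero multiple of $\Phi$. A suitable $\lambda$ gives $J_k=0$, and then we lower the degree of the new $m_k$ to $0$. The transformations used at step $k$ equal $1$ modulo $h^{k-1}$, so their product converges.
\end{proof}

For an orbit (a) take the family ($\alpha$). The value of a cubic form at $e$ has weight $6$, while the weights on $\Lambda^2\g$ are at most $4$. So (A) holds.

For the remaining orbits we use three kinds of families ($\beta$).
\begin{itemize}
\item[(0)] $\lf$ is of the first kind and $M_L=0$.
\item[(I)] $\lf$ is of the second kind and $M_L=0$.
\item[(II)] $\lf$ is of the first kind, and $M_L$ is one of the following orbits from (\ref{listb}): $(2^{2k},1^b)$ with $b\ne0,2$ for $\g=so(m+2)$, or the minimal orbit of $\lf'$ for $\g=E_6,E_7$.
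\end{itemize}
The orbits in (II) are rigid of height $2$, and their centralizers are perfect. The centralizer is $(sp(2k)\oplus so(b))\ltimes(\C^{2k}\ot\C^b\oplus\Lambda^2\C^{2k})$ in the orthogonal cases, and $sl(6)\ltimes(\Lambda^3\C^6\oplus\C)$ for $\lf'=E_6$.

The central orbits $M_0$ are as follows. In (I) they are $(3,3,2^{n-3})$ for odd $n$, $(3,3,2^{n-4},1,1)$ for even $n$, and $2A_2$ in $E_6$. In (II) they are $(3,3,2^{2k-2},1^b)$, and $A_2+A_1$ in $E_6$ and $E_7$. (The exceptional ones are determined by their dimensions $48$, $46$, $76$.) All of them have height $4$. So in (I) and (II), $\Phi$ is nonzero on the central orbit, and therefore at every point of $Y^\circ$.

Every orbit (b)--(d) is an orbit $M_\zeta$ of one of these families. For (c), for (b) with $e=0$, and for (b) with $e$ as in (II), take a generic $\zeta=s$; then $\widetilde M_\zeta=M_\zeta$. The other elements in (\ref{listb}) are $(2^{2k},1^b)$ with $b=0,2$, $(2,1^{n-2})$ and $(3,1^7)$. They are Richardson elements of $\g_s$ for a Levi subalgebra of $\g$ of the second kind, so they occur in (I) with $\zeta=s$. The orbits (d) occur with $\zeta=0$. In these last two groups of cases $G_x$ is connected, so again $\widetilde M_\zeta=M_\zeta$.

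It remains to verify (A) for (0), and (B) for (I) and (II). Let $x=\zeta+e_L$ with $\zeta$ generic. Let $\B$ be the space of $G_x$-invariant skew forms on $\g$ whose kernel contains $\g_x$. The kernel of $\partial$ on $\B$ is $\ad\g^{G_x}$.

In (0) the space $\B$ is spanned by $\ad\zeta$, which gives (A). In (I), $\dim\B=3$ by Schur's lemma, and $\g^{G_x}=\zf$ has dimension $2$.

In (II), $\g^{G_x}$ contains $\zeta$ and $e_L$. We claim that $\dim\B\le3$. Invariance under the centre of $L$ embeds $\B$ in $(\End\g_1)^{G_x}\oplus(\Lambda^2\lf')^{G_x}$. For an $L$-module $V$, the vectors of weight $2n$ in $V^{G_x}$ correspond to $\Hom_L(V^*,\C[M_L]_n)$. The closure of an orbit of height $2$ is normal \cite{He}, so $\C[M_L]_0=\C$ and $\C[M_L]_1=\lf'$.

The weights on $\End\g_1$ are $\le2$, and it contains $\C$ and $\lf'$ once each. This contributes two dimensions. The module $\Lambda^2\lf'$ contains $\lf'$ once and does not contain $\C$, which contributes one. Its weight $4$ part is $\Lambda^2\lf'(2)$, where $\lf'(2)$ is the weight $2$ subspace. This part has no invariants, because $\lf'(2)$ is either a line or the $Sp(2k)$-module $\Lambda^2\C^{2k}$, which has no invariant skew form. The claim follows.

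In both (I) and (II) we have $(\ad x)^3\in\B$ and $\partial(\ad x)^3=-3\Phi_x\ne0$. Therefore $\partial\B=\C\Phi_x$ and $\dim\g^{G_x}=2$. For a cubic form $B$ we get $\partial B=c\Phi$ with $c$ an invariant rational function of degree $0$. Since $\Phi$ has no zeros on $Y^\circ$, $c$ is regular, hence constant.

Finally we construct $\psi$. Equation (\ref{Y}) has a solution at a generic point. In (I) this is because (\ref{A2}) is solvable. In (II), scale $\zeta$ to act as $1$ on $\g_1$ and take $\psi=e_L$, $\chi=\zeta/3+e_L$.

The graded $Z$-module of equivariant maps $Y\to\g$ is free, and its fibre under a point $y\in Y^\circ$ is $\g^{G_y}$. So it has a homogeneous basis $x,\psi$. Let $n$ be the degree of $\psi$. The value of $\psi$ on the central orbit is nonzero of weight $2n$, and the height is $4$, so $n\le2$. The solution at a generic point is a linear combination of $x$ and $\psi$. Hence $\partial T_\psi=c\Phi$ with $c$ generically nonzero. As before $c$ is regular, and its degree is $2n-4$. So $n=2$ and $c$ is a nonzero constant. Rescaling $\psi$ gives (B).

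Lemma \ref{L61} and (\ref{Ath}) now give a double quantization of each orbit (a)--(d). Theorem \ref{T2} is proved.

\begin{rem}
One may ask the same question for $\C[\overline M]$. For $sl(n)$ \cite{KP} and in the cases (a)--(c) \cite{He} the closure is normal, so $\C[\overline M]=A$. In case (d), $\C[\overline M]$ has no double quantization. If it had one, $\psi$ would be polynomial on $\overline M$. Its quadratic component is nonzero by the proof of Lemma \ref{L22}, and would lift to an equivariant quadratic map $\g\to\g$. Such maps exist only in type $A$.
\end{rem}

\section{One parameter quantization on arbitrary orbits}\label{S7}
In this section $\g$ is any simple Lie algebra, and we prove Theorem \ref{T3}.

First let $M$ be nilpotent, and take the family ($\alpha$). We claim that a gauge transformation makes $\deg m_k\le k-1$ for all $k\ge1$. Suppose this holds below $k$, and apply Lemma \ref{L41} with $d_i=i-1$ and $d\ge k$. The sum (\ref{Jk}) has degree at most $k-2<d-1$. So $\partial B=0$ and the degree of $m_k$ can be lowered. This proves the claim.

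Let $m_k^j$ be the component of $m_k$ that raises the grading of $A=P$ by $j$, and put
$$p*q=\sum_{k,j}h^{k-j}m_k^j(p,q).$$
For fixed $p,q$ only finitely many $j$ occur. Indeed, $mF$ is $G$-equivariant, so all $m_k(p,q)$ lie in a finite sum of isotypic components of $A$, and these are finite dimensional. Thus the series converges. Every term except $m_0^0(p,q)=pq$ is divisible by $h$. The product $*$ is obtained from $m$ by the equivariant rescaling $p\mapsto h^np$ on $A_n$. So it is associative and invariant, and it deforms $A$.

Now let $x=s+e$ with $L=G_s$ a standard Levi subgroup, so that $M=G\times_L(s+Le)$. The Hopf subalgebra $U_h(\lf)\subset\Uh$ is the tensor product of the quantum groups of the simple factors of $\lf$ and of its centre. Applying the nilpotent case to each simple factor, we get a $U_h(\lf)$-module algebra $C_h$ deforming $\C[Le]$.

Consider the $U_h(\lf)$-linear maps $\varphi:\Uh\to C_h$ whose right translates span a module of finite rank, with the product $(\varphi\varphi')(u)=\varphi(u_{(1)})\varphi'(u_{(2)})$. They form a $\Uh$-module algebra under right translations. As a module it is
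$$\bigoplus_VV[[h]]\ot\Hom_{U_h(\lf)}(V[[h]],C_h),$$
where $V$ runs over the irreducible $G$-modules. Each multiplicity space is free of finite rank over $\C[[h]]$ and reduces to $\Hom_L(V,\C[Le])$ at $h=0$. So this algebra is an invariant deformation of $\C[G\times_LLe]=A$, and Theorem \ref{T3} is proved.

\end{document}
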